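\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\gftwo}{\mathbb{F}_2}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\bb}{\bar{\beta}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\boldmath #1.}}

\title[A short proof of the $k$-XORSAT threshold]
{A Short Proof of the Satisfiability Threshold for $k$-XORSAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A constrained random $k$-XORSAT instance is a uniformly random system of $m$
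linear equations over $\gftwo$ in $n$ variables, with $k$ variables in each
equation and each variable in two or more equations. Pittel and Sorkin proved
that for every $k\ge3$ the satisfiability threshold is $m/n=1$, and that the
transition is complete as soon as $|m-n|\to\infty$.

We give a short, self-contained proof of their theorems, including the error
bounds. The analytic work reduces to one inequality between two probability
generating functions, which follows from the binomial series and Jensen's
inequality. All $k\ge3$ are treated together, and nothing is checked
numerically. As usual, the threshold for unconstrained $k$-XORSAT then follows
from the known size of the 2-core of a random hypergraph.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-XORSAT instance with $m$ equations and $n$ variables is a system $Ax=b$
over $\gftwo$, where the $m\times n$ matrix $A$ has exactly $k$ ones in every
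row. In the \emph{unconstrained} random model, $A$ is uniform among all such
matrices. In the \emph{constrained} model, it is uniform among those having at
least two ones in every column. In both, $b$ is uniform on $\gftwo^m$ and
independent of $A$. Throughout, $k$ is fixed.

The constrained model is due to Dubois and Mandler~\cite{DM}. They showed that
for $k=3$ its satisfiability threshold is $m/n=1$, and deduced the threshold of
the unconstrained model. The extension to larger $k$ is the main theorem of
Pittel and Sorkin~\cite{PS}; it was obtained independently, without their error
bounds, by Dietzfelbinger, Goerdt, Mitzenmacher, Montanari, Pagh and
Rink~\cite{DGMMPR}. Our purpose is to give a simpler proof.

\begin{theorem}\label{main}
Let $k\ge3$, let $Ax=b$ be a random constrained $k$-XORSAT instance, and let
$m,n\to\infty$. If $\lim m/n\in(2/k,1)$, the instance is satisfiable with
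probability $1-O(m^{-(k-2)})$. If $\lim m/n>1$, it is satisfiable with
probability at most $2^{-(m-n)}$.
\end{theorem}

Pittel and Sorkin also determined what happens when $m-n$ is sublinear. Our
argument gives this at the same time, in the following form, which contains
Theorem~\ref{main}.

\begin{theorem}\label{sharp}
Fix $k\ge3$ and $\eta>0$, and let $Ax=b$ be a random constrained $k$-XORSAT
instance with $km\ge(2+\eta)n$. If $m\le n$, then with probability
\[
1-O\bigl(m^{-(k-2)}+2^{-(n-m)}\bigr)
\]
the matrix $A$ has rank $m$, and so the instance is satisfiable. The implied
constant depends only on $k$ and $\eta$. If $m\ge n$, the instance is
satisfiable with probability at most $2^{-(m-n)}$.
\end{theorem}

The corresponding statement in~\cite{PS} has $e^{-0.69(n-m)}$ in place of the
slightly smaller $2^{-(n-m)}$.

Like Kolchin~\cite{Kolchin} and Pittel and Sorkin, we estimate the expected
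number of sets of rows that sum to zero. The difficulty in this approach has
been to show that a certain exponent, which involves an implicitly defined
Poisson parameter, is negative. In~\cite{PS} this takes different parameter
choices in different ranges, a monotonicity argument, numerical checks for
$k=4,5,6$, and interval arithmetic for $k=3$. Contour integrals then supply the
polynomial factors.

We proceed differently. We bound the generating function of a column sum by that
of a shifted geometric variable with the same mean. This eliminates the Poisson
parameter and makes the exponent convex in $m/n$, so that only the two extreme
densities need attention. The case $m/n=2/k$ is immediate, and the case $m/n=1$
is the inequality
\begin{equation}\label{heart}
1+\frac{t^2}{1+(k-2)(1-t)}\le
\left(\frac{(1+t)^{k/(k-1)}+(1-t)^{k/(k-1)}}{2}\right)^{k-1}
\end{equation}
for $0\le t\le1$. To get the right polynomial factor we let a single evaluation
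of the generating function bound about $\sqrt m$ terms of the sum at once.

\subsection*{Other related work}
Ayre, Coja-Oghlan, Gao and M\"uller~\cite{ACGM} found the unconstrained
threshold over every finite field, using coupling arguments. The simplest
earlier proof of that threshold known to us is by Coja-Oghlan, Kang, Krieg and
Rolvien~\cite{CKKR}. It perturbs the matrix by ``pinning'', analyzes Warning
Propagation on the result, and finishes with a moment calculation over
approximate fixed points. General degree distributions are treated
in~\cite{CGHLMR}, equations over rings in~\cite{GM}, and the rank above the
threshold in~\cite{CR}. The methods of~\cite{ACGM,CKKR,CGHLMR} apply beyond
$\gftwo$, whereas ours is written for $\gftwo$ only. On the other hand, those
papers prove limit statements at densities bounded away from the threshold, and
do not give the error bounds or the window of Theorems~\ref{main}
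and~\ref{sharp}.

Several of our ingredients are borrowed, although we prove everything needed for
the two theorems. The allocation model and the generating-function count of
critical sets follow~\cite{PS}; a similar count for low-density parity-check
codes is in~\cite{MMU}. Parameters proportional to the powers
in~\eqref{yzt} below appear in~\cite{PS}, with another normalization, for the
case $k=3$. Lemma~\ref{simple} is a switching argument in the manner of
McKay~\cite{McKay}, and more general results are in Janson~\cite{Janson}.
Claim~\ref{geom} is a case of the known comparison between log-concave and
geometric distributions~\cite{Whitt,MM}. The series expansion used
for~\eqref{heart} is familiar from the two-point hypercontractive
inequality~\cite{Bonami}, and~\eqref{heart} with $1+t^k$ on the left is
Clarkson's inequality.

\subsection*{Outline}
Section~\ref{background} deals with unsatisfiability and introduces critical
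sets. Section~\ref{spaces} passes to a model in which an equation may repeat a
variable, and compares its column sums with independent random variables.
Section~\ref{counting} counts critical sets and proves both theorems, given one
analytic lemma. That lemma is proved in Section~\ref{analysis}.
Section~\ref{unconstrained} recalls how the unconstrained threshold follows.

\section{Proof background}\label{background}

The unsatisfiable halves of both theorems need no information about $A$.

\begin{remark}\label{unsat}
For any $m\times n$ matrix $A$ and uniform $b$, the system $Ax=b$ is satisfiable
with probability at most $2^{n-m}$.
\end{remark}

\begin{proof}
At most $2^n$ of the $2^m$ possible vectors $b$ have the form $Ax$.
\end{proof}

\begin{definition}
A set of rows of an integer matrix is \emph{critical} if every entry of the sum
of these rows is even.
\end{definition}

If $A$ has no nonempty critical set, then it has rank $m$ over $\gftwo$ and
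every $b$ is attained. It remains to bound the probability of a nonempty
critical set when $m\le n$. Until the end of Section~\ref{analysis} we write
\[
N=km,\qquad d=N/n,
\]
and assume that $2+\eta\le d\le k$ and that $n$ is large. In particular
$m\le n\le km$. Constants, explicit or implied, depend only on $k$ and $\eta$
unless we say otherwise.

\section{Probability spaces}\label{spaces}

Give each of the $m$ rows $k$ labeled chips. An \emph{allocation} sends each of
the $N$ chips to one of the $n$ columns, so that every column receives at least
two. A chip of row $i$ sent to column $j$ occupies the \emph{cell} $(i,j)$.
Choose an allocation uniformly at random, and let $C$ be the matrix recording
the number of chips in each cell. Call the allocation \emph{simple} if $C$ is a
0--1 matrix. Every constrained matrix arises from exactly $(k!)^m$ simple
allocations, so $A$ is distributed as $C$ conditioned on simplicity.

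Let $D_j$ be the number of chips in column $j$. Let $Z$ be a Poisson($\la$)
variable conditioned to be at least $2$. Its mean
\begin{equation}\label{psi}
\psi(\la)=\frac{\la(e^\la-1)}{e^\la-1-\la}
\end{equation}
increases continuously from $2$ to $\infty$, as $\la\psi'(\la)=\Var Z>0$. Choose
$\la$ so that $\ex Z=d$. Then $\la$ stays in a compact subset of $(0,\infty)$.
Hence $\pr(Z=2)$, $\pr(Z=3)$ and $\Var Z$ are bounded away from $0$, and
$\ex\cosh Z\le K$ for a constant $K$.

There are $N!/\prod_j d_j!$ allocations with given column sums
$d_1,\dots,d_n\ge2$ totaling $N$. So $(D_1,\dots,D_n)$ is distributed as $n$
independent copies $Z_1,\dots,Z_n$ of $Z$, conditioned on their sum $S$ being
$N$. The next lemma removes this conditioning at the cost of a constant factor.

\begin{lemma}\label{product}
Fix $B$. Uniformly over functions $h\colon\{2,3,\dots\}\to[1,\infty)$ with
$\ex h(Z)\le B$,
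\[
\ex\prod_{j=1}^n h(D_j)\le O_B(1)\,\bigl(\ex h(Z)\bigr)^n .
\]
\end{lemma}

\begin{proof}
Define $V$ by $\pr(V=r)=h(r)\pr(Z=r)/\ex h(Z)$, and let $T$ be the sum of $n$
independent copies of $V$. Then
\[
\ex\prod_{j}h(D_j)=\bigl(\ex h(Z)\bigr)^n\,\frac{\pr(T=N)}{\pr(S=N)} .
\]
Both $\pr(V=2)$ and $\pr(V=3)$ are at least some $\gamma=\gamma(B)>0$. Thus, with
$V'$ an independent copy of $V$ and $|\vt|\le\pi$,
\[
\bigl|\ex e^{\mathrm i\vt V}\bigr|^2=\ex\cos\bigl(\vt(V-V')\bigr)
\le1-2\gamma^2(1-\cos\vt)\le e^{-\gamma^2\vt^2/3}.
\]
Fourier inversion gives $\pr(T=N)=O_B(n^{-1/2})$.

For the denominator we use the usual local limit argument. With
$\varphi(\vt)=\ex e^{\mathrm i\vt(Z-d)}$,
\[
\sqrt n\,\pr(S=N)=\frac1{2\pi}\int_{|s|\le\pi\sqrt n}\varphi(s/\sqrt n)^n\,ds .
\]
By the case $h=1$ above, the integrand has modulus at most
$e^{-\gamma^2s^2/6}$. It equals $e^{-s^2\Var Z/2}+o(1)$, uniformly in $\la$ and
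in bounded $s$. So $\sqrt n\,\pr(S=N)=(2\pi\Var Z)^{-1/2}+o(1)$, which is
bounded away from $0$.
\end{proof}

For $0\le y\le1$ the power series of $\cosh$ gives
$\ex\cosh(yZ)\le1+Ky^2$. Therefore
\begin{equation}\label{cosh}
\ex\prod_{j=1}^n\cosh(yD_j)\le O(1)\,e^{Ky^2n}\qquad(0\le y\le1).
\end{equation}

\begin{lemma}\label{simple}
The probability that the allocation is simple is bounded away from $0$.
\end{lemma}

\begin{proof}
The product in~\eqref{cosh} is at least $\frac12y^2\sum_jD_j^2$, so taking
$y=n^{-1/2}$ shows that $\ex\sum_jD_j^2=O(n)$. Hence there is a constant
$\kappa$ such that $\sum_jD_j^2\le\kappa N$ with probability at least $1/2$. Fix
column sums with this property. Let $f_r$ be the number of allocations with
these column sums that occupy exactly $N-r$ cells, so that $f_0$ counts the
simple ones, and put $f_{-1}=0$.

Take an allocation counted by $f_r$, with $r\ge1$. Choose an ordered pair
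$(u,v)$ of distinct chips in a common cell $(i,j)$; there are at least $2r$
choices. Then choose a chip $w$, in cell $(i',j')$ say, such that the cells
$(i,j')$ and $(i',j)$ are empty. This excludes at most
$2k\max_jD_j=O(\sqrt N)$ chips, so there are at least $N/2$ choices. Exchange
the columns of $u$ and $w$. The column sums are unchanged, two new cells become
occupied, and at most one is vacated. The new allocation is therefore counted by
$f_{r-1}$ or $f_{r-2}$.

The new allocation and the triple $(u,v,w)$ determine the old allocation. In the
new one, $u$ is in the row of $v$ and $w$ is in the column of $v$, which leaves
at most $k\sum_jD_j^2\le k\kappa N$ possible triples. Thus
\[
rf_r\le k\kappa\,(f_{r-1}+f_{r-2}).
\]
The polynomial $F(s)=\sum_rf_rs^r$ consequently satisfies $F'\le2k\kappa F$ on
$[0,1]$, whence $F(0)\ge e^{-2k\kappa}F(1)$. So the probability of simplicity is
at least $\frac12e^{-2k\kappa}$.
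\end{proof}

No single row of $A$ is critical, so we obtain the following.

\begin{corollary}\label{transfer}
The probability that $A$ has rank less than $m$ is at most a constant times the
probability that $C$ has a critical set of two or more rows.
\end{corollary}

\section{Counting critical row sets, and the main results}\label{counting}

Call a set of chips \emph{even} if it has an even number of chips in every
column. A set of rows of $C$ is critical exactly when its chips form an even
set. Let $q_i$ be the expected number of even sets of $i$ chips. An even set is
chosen by choosing an even subset of each column, so
\begin{equation}\label{Q}
Q(y,z):=\sum_{i=0}^Nq_i\,y^iz^{N-i}
=\ex\prod_{j=1}^n\frac{(z+y)^{D_j}+(z-y)^{D_j}}2 .
\end{equation}
The distribution of the allocation is invariant under permutations of the chips,
so any given set of $i$ chips is even with probability $q_i/\binom Ni$. Writing
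$Y_\ell$ for the number of critical sets of $\ell$ rows of $C$, we have
\begin{equation}\label{EY}
\ex Y_\ell=\binom m\ell\binom{km}{k\ell}^{-1}q_{k\ell}.
\end{equation}

We will evaluate $Q$ along one curve. Let $p=k/(k-1)$. For $0<\beta<1$ put
$\bb=1-\beta$,
\begin{equation}\label{yzt}
y=\beta^{1/p},\qquad z=\bb^{1/p},\qquad t=\frac{|z-y|}{z+y},
\end{equation}
and
\begin{equation}\label{H}
H(\beta)=d\ln(y+z)+\ln\frac{1+\ex t^Z}2 .
\end{equation}
The $j$th factor in~\eqref{Q} lies between $0$ and $(y+z)^{D_j}(1+t^{D_j})/2$.
Lemma~\ref{product} with $h(r)=1+t^r$ therefore gives
\begin{equation}\label{QH}
Q\bigl(\beta^{1/p},\bb^{1/p}\bigr)\le O(1)\,e^{nH(\beta)} .
\end{equation}
All that we need to know about $H$ is the next lemma, which is proved in
Section~\ref{analysis}.

\begin{lemma}\label{Hlemma}
For every $\delta\in(0,1/2)$ there is an $\e=\e(\delta,k)>0$ such that, for all
$\beta\in[\delta,1-\delta]$,
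\[
H(\beta)\le\max\Bigl\{-\e,\ -\Bigl(1-\frac mn\Bigr)\ln2
-\e\Bigl(\beta-\frac12\Bigr)^2\Bigr\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sharp}]
By Remark~\ref{unsat} and Corollary~\ref{transfer}, it suffices to show that $C$
has a critical set of size $\ell\ge2$ with probability
$O(m^{-(k-2)}+2^{m-n})$. Write $\alpha=\ell/m$ and $\ab=1-\alpha$. The first two
steps below hold for every sufficiently small constant $\delta>0$, and we fix
such a $\delta$.

\step{Small sets: $\alpha<\delta$}
Termwise comparison of series gives
$\frac12\bigl((1+y)^D+(1-y)^D\bigr)\le\cosh(yD)$. Taking $y=\sqrt\alpha$
in~\eqref{cosh},
\[
q_{k\ell}\le y^{-k\ell}Q(y,1)\le O(1)\,\alpha^{-k\ell/2}e^{Kk\ell}.
\]
Also $\binom m\ell\le(e/\alpha)^\ell$ and $\binom{km}{k\ell}\ge\alpha^{-k\ell}$.
With $K_1=e^{1+Kk}$, equation~\eqref{EY} now yields
$\ex Y_\ell\le O(1)\,(K_1\alpha^{k/2-1})^\ell$. If $K_1\delta^{k/2-1}\le1/2$,
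then
\[
\sum_{2\le\ell<\delta m}\ex Y_\ell
\le O(1)\sum_{\ell\ge2}(\ell/m)^{k-2}\,2^{-(\ell-2)}
=O\bigl(m^{-(k-2)}\bigr).
\]

\step{Large sets: $\alpha>1-\delta$}
If such a set is critical, every column with odd $D_j$ contains a chip from a
row outside the set. Then at least $(1-k\delta)n$ of the $D_j$ are even. Apply
Lemma~\ref{product} with $h$ equal to $2$ on even integers and $1$ on odd ones.
By Markov's inequality, this event has probability at most
\[
O(1)\,2^{-(1-k\delta)n}\bigl(2-\pr(Z=3)\bigr)^n ,
\]
which is $e^{-\Omega(n)}$ if $\delta$ is small.

\step{The remaining sets: $\delta\le\alpha\le1-\delta$}
By Stirling's formula, in which the square-root factors cancel up to a constant,
\[
\binom m\ell\binom{km}{k\ell}^{-1}
\le O(1)\,\bigl(\alpha^\ell\ab^{\,m-\ell}\bigr)^{k-1}.
\]
Round $\alpha$ to a nearest point $\beta$ of the grid
$\frac12+m^{-1/2}\mathbb Z$, so that $\beta\in[\delta/2,1-\delta/2]$. The
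rounding costs only a constant factor, because $\ln s\le s-1$ gives
\[
\ell\ln\frac\alpha\beta+(m-\ell)\ln\frac{\ab}{\bb}
\le m\,\frac{(\alpha-\beta)^2}{\beta\bb}=O(1).
\]
Since $k-1=k/p$, equation~\eqref{EY} becomes
\[
\ex Y_\ell\le O(1)\,q_{k\ell}\,
\bigl(\beta^{1/p}\bigr)^{k\ell}\bigl(\bb^{1/p}\bigr)^{N-k\ell}.
\]
Apart from the constant, the right side is one term of
$Q(\beta^{1/p},\bb^{1/p})$, and different $\ell$ give different terms.
By~\eqref{QH}, all the $\ell$ that round to a given $\beta$ together contribute
at most $O(1)\,e^{nH(\beta)}$. Sum over the grid points
$\beta=\frac12+s/\sqrt m$, using Lemma~\ref{Hlemma} (with $\delta/2$) and
$n\ge m$:
\[
\sum_{\delta m\le\ell\le(1-\delta)m}\ex Y_\ell
\le O(\sqrt m)\,e^{-\e n}+O(1)\,2^{m-n}\sum_{s\in\mathbb Z}e^{-\e s^2}
=e^{-\Omega(n)}+O(2^{m-n}).
\]
Adding the three estimates proves Theorem~\ref{sharp}. When $\lim m/n<1$ the
term $2^{m-n}$ is exponentially small, and Theorem~\ref{main} follows.
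\end{proof}

\section{Analysis of the function $H$}\label{analysis}

For $s\ge2$ and $0\le t\le1$ define
\[
G_s(t)=\frac{t^2}{1+(s-2)(1-t)},\qquad
U(t)=\left(\frac{(1+t)^p+(1-t)^p}2\right)^{k-1}.
\]
Here $G_s$ is the generating function of $2$ plus a geometric variable of mean
$s-2$. Our first claim compares $Z$ with such a variable. The second
is~\eqref{heart}, with some room to spare.

\begin{claim}\label{geom}
For $0\le t\le1$ we have $\ex t^Z\le G_d(t)$.
\end{claim}

\begin{proof}
Let $a=d-2=\ex[Z-2]$, and write
\[
u(t)=(1+a-at)\,\ex t^{Z-2}=\sum_{i\ge0}c_it^i .
\]
Then $u(1)=1$ and $u'(1)=0$, and we must show that $u\le1$. For $i\ge1$,
\[
c_i=\pr(Z=i+1)\left(\frac{(1+a)\la}{i+2}-a\right).
\]
The bracket decreases with $i$, so there is an $i_0\ge0$ with $c_i\ge0$ for
$1\le i\le i_0$ and $c_i\le0$ for $i>i_0$. Hence, for $0<t\le1$,
\[
t\,u'(t)=\sum_i ic_it^i\ge t^{i_0}\sum_i ic_i=0 .
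\]
So $u$ is nondecreasing on $[0,1]$, and $u(t)\le u(1)=1$.
\end{proof}

\begin{claim}\label{twopoint}
For $0\le t\le1$ we have $U(t)\ge1+G_k(t)+t^2(1-t)^2/(2k^2)$.
\end{claim}

\begin{proof}
Since $1<p<2$, every coefficient of
$\frac12\bigl((1+t)^p+(1-t)^p\bigr)=\sum_{j\ge0}\binom p{2j}t^{2j}$ is
nonnegative. The same is then true of its $(k-1)$st power $U$. Direct evaluation
gives $U(0)=1$, $U(1)=2$ and $U'(1)=k$. So $U(t)-1=\ex t^W$ for a random variable
$W$ with values in $\{2,4,6,\dots\}$ and mean $k$. Moreover
$\pr(W=2)=(k-1)\binom p2=k/(2k-2)$, and therefore
\[
\pr(W>2)=\frac{k-2}{2k-2},\qquad \ex[W-2\mid W>2]=2k-2 .
\]
Jensen's inequality, applied conditionally on $W>2$, gives
\begin{equation}\label{jensen}
\ex t^{W-2}\ge1-\frac{k-2}{2k-2}\bigl(1-t^{2k-2}\bigr)
=1-\frac{\tau\sigma}{2k-2},
\end{equation}
where $\tau=(k-2)(1-t)$ and $\sigma=1+t+\dots+t^{2k-3}$.

Pair the terms of $\sigma$ using $t^i+t^{2k-2-i}\le1+t^{2k-2}$ for
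$1\le i\le k-2$. The unpaired terms are $1$ and $t^{k-1}\le t$. Thus
\[
(1+\tau)\sigma=\sigma+(k-2)\bigl(1-t^{2k-2}\bigr)
\le1+t+2(k-2)=(2k-2)-(1-t).
\]
Substituting into~\eqref{jensen}, and using $1+\tau\le k-1$,
\[
\ex t^{W-2}\ge\frac1{1+\tau}+\frac{\tau(1-t)}{(2k-2)(1+\tau)}
\ge\frac1{1+\tau}+\frac{(1-t)^2}{2k^2}.
\]
Multiplying by $t^2$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Hlemma}]
Take $y,z,t$ as in~\eqref{yzt}. The numbers $1\pm t$ are $2y/(y+z)$ and
$2z/(y+z)$, and $y^p+z^p=1$. Therefore
\begin{equation}\label{Uyz}
(y+z)^k=2/U(t),\qquad\text{where}\quad 1\le U(t)\le2 .
\end{equation}
For $s\ge2$ put
\[
L(s)=s\ln(y+z)+\ln\frac{1+G_s(t)}2 .
\]
Claim~\ref{geom} says that $H(\beta)\le L(d)$. The function $L$ is convex,
because $\ln(1+t^2/v)$ is convex in $v>0$ and $v=1+(s-2)(1-t)$ is affine in $s$.
With $\theta=(k-d)/(k-2)\in[0,1]$ we thus have
\begin{equation}\label{convex}
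H(\beta)\le\theta L(2)+(1-\theta)L(k).
\end{equation}
At the two endpoints, $p<2$, Claim~\ref{twopoint} and~\eqref{Uyz} give
\[
L(2)=\ln(y^2+z^2)<0,\qquad
L(k)=\ln\frac{1+G_k(t)}{U(t)}\le-\frac{t^2(1-t)^2}{4k^2}.
\]
As $\beta$ ranges over the compact interval $[\delta,1-\delta]$, both $L(2)$ and
$1-t$ stay away from $0$. So there is a $\gamma=\gamma(\delta,k)\in(0,1]$ with
$L(2)\le-\gamma$ and $L(k)\le-\gamma t^2$.

If $\theta\ge\gamma/4$, then~\eqref{convex} gives $H(\beta)\le-\gamma^2/4$.
Otherwise we use the bound $L(2)\le t^2-(1-2/k)\ln2$, which follows from
$G_2(t)=t^2$ and $(y+z)^k\le2$. Since $\theta(1-2/k)=1-m/n$, we get
\[
H(\beta)\le-\Bigl(1-\frac mn\Bigr)\ln2+\bigl(\theta-(1-\theta)\gamma\bigr)t^2
\le-\Bigl(1-\frac mn\Bigr)\ln2-\frac{\gamma t^2}2 .
\]
Finally, $y,z\le1$ implies $|1-2\beta|=|z^p-y^p|\le2|z-y|\le4t$. The lemma
therefore holds with $\e=\gamma^2/8$.
\end{proof}

\section{The threshold for unconstrained $k$-XORSAT}\label{unconstrained}

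For completeness we include the standard passage to the unconstrained
model~\cite{DM,DGMMPR,PS}. With $\psi$ as in~\eqref{psi}, let
\[
g(\mu)=\frac{\mu}{k(1-e^{-\mu})^{k-1}},\qquad
\la_k=\psi^{-1}(k),\qquad c_k^*=g(\la_k).
\]

\begin{theorem}\label{uncon}
Let $k\ge3$ and let $m,n\to\infty$ with $m/n\to c$. The probability that a
random unconstrained $k$-XORSAT instance is satisfiable tends to $1$ if
$c<c_k^*$, and to $0$ if $c>c_k^*$.
\end{theorem}

\begin{proof}
Repeatedly delete a variable that occurs in at most one equation, together with
that equation if there is one. This preserves satisfiability and
unsatisfiability, and what remains is the \emph{2-core}. Replacing the core by
any other constrained instance on the same rows and columns does not affect the
deletions. So, given its dimensions, the core is a uniformly random constrained
instance.

We quote the dimensions from Molloy~\cite{Molloy}; see
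\cite[Section~2]{DGMMPR} for the statement in the present model. If
$c>\min_{\mu>0}g(\mu)$ and $\mu$ is the largest solution of $g(\mu)=c$, then with
probability tending to $1$ the core has $ne^{-\mu}(e^\mu-1-\mu)+o(n)$ variables
and $n\mu(1-e^{-\mu})/k+o(n)$ equations. Its density is then
$\psi(\mu)/k+o(1)$, and $\psi(\mu)>2$. By Theorem~\ref{sharp}, the probability
of satisfiability tends to $1$ if $\mu<\la_k$ and to $0$ if $\mu>\la_k$.

It remains to check that $\la_k$ lies on the increasing branch of $g$. The sign
of $g'(\mu)$ is that of $\xi-(k-1)$, where $\xi=(e^\mu-1)/\mu$ increases with
$\mu$. From $\sinh(\mu/2)>\mu/2$ we get $\xi^2>e^\mu=1+\mu\xi$, that is,
\[
\xi+1>\frac{\mu\xi}{\xi-1}=\psi(\mu).
\]
At $\mu=\la_k$ this reads $\xi>k-1$, so $g'(\la_k)>0$. Hence $c_k^*>\min g$, and
for $c>\min g$ the sign of $\mu-\la_k$ is that of $c-c_k^*$. This proves the
theorem for $c>\min g$. Smaller values of $c$ follow because deleting equations
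preserves satisfiability.
\end{proof}

\end{document}
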